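\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\medbreak\noindent{\bf Proof:}}{\hfill$\square$\medbreak}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\QL{{Q_\ell}}\def\ZL{{\mathbb Z_\ell}}
\def\II{{\mathcal I}}\def\JJ{{\mathcal J}}
\def\TKSp{\widetilde{KSp}}\def\Tko{\widetilde{ko}}
\def\TKO{\widetilde{KO}}\def\TKU{\widetilde{KU}}
\def\Th{\operatorname{Th}}

\begin{document}
\title[Poincar\'e duality and connective $K$-theory]{Poincar\'e duality and the real connective $K$-theory of the classifying space for spherical space form groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrera-Yanez and Gilkey proved that $\Tko_{4k-1}(BG)\cong\TKSp(S^{4k+3}/\tau G)$ for a quaternion group $G$ by computing both sides with the eta invariant. We obtain such an isomorphism directly from Poincar\'e duality, without computing either side. The proof applies to every finite group $G$ with a fixed point free representation $\tau$ in $U(2k+2)$.
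\end{abstract}
\maketitle

\section{Introduction}

A representation $\tau:G\to U(n)$ of a finite group is called {\it fixed point free} if $1$ is not an eigenvalue of $\tau(g)$ for any $g\ne1$. The action of $G$ on the unit sphere of $\C^n$ is then free. For $n\ge2$, the quotient
$$M^{2n-1}(G,\tau):=S^{2n-1}/\tau(G)$$
is a closed connected manifold with fundamental group $G$, known as a {\it spherical space form}. The basic examples of such groups are the cyclic groups $\ZL$ and the quaternion groups
$$\QL:=\langle\xi,\JJ\rangle,\qquad\xi:=e^{4\pi\II/\ell},\qquad\ell=2^j\ge8,$$
where $\II$ and $\JJ$ are the usual anticommuting quaternion units.

Write $ko$ for real connective $K$ theory, $KSp$ for the $K$ theory of quaternion vector bundles, and $BG$ for the classifying space of $G$. A tilde denotes a reduced group. Barrera-Yanez and Gilkey established the following result. The cyclic case is in \cite{BYG1}, and the quaternion case is the main theorem of \cite{BYG2}.

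\begin{theorem}\label{old}
Let $G=\ZL$ with $\ell=2^j\ge2$, or let $G=\QL$ with $\ell=2^j\ge8$. For every $k\ge1$ and every fixed point free $\tau:G\to U(2k+2)$,
$$\Tko_{4k-1}(BG)\cong\TKSp(M^{4k+3}(G,\tau)).$$
\end{theorem}

We give a short proof which exhibits the isomorphism and removes the restriction on the group:

\begin{theorem}\label{main}
Let $G$ be a finite group, let $k\ge1$, and let $\tau:G\to U(2k+2)$ be fixed point free. Put $M:=M^{4k+3}(G,\tau)$ and let $f:M\to BG$ classify the universal cover. Then $M$ is spin, and each arrow below is an isomorphism:
$$\TKSp(M)\xleftarrow{\ p\ }ko^4(M)\xrightarrow{\cap[M]}ko_{4k-1}(M)
\xrightarrow{\ f_*\ }ko_{4k-1}(BG)=\Tko_{4k-1}(BG).$$
Here $p$ is the map from connective to periodic $K$ theory, and $[M]$ is the $ko$ fundamental class of any spin structure.
\end{theorem}

The paper is arranged as follows. Section \ref{Sect-Spin} checks that $M$ is spin. Section \ref{Sect-Dual} states the three classical theorems on which the argument rests: Bott periodicity, the $KO$ orientation of spin bundles, and Poincar\'e duality. None of them concerns finite groups or space forms. Section \ref{Sect-KSp} shows that the first two arrows are isomorphisms for every closed connected spin manifold. Section \ref{Sect-ko} treats the third arrow and finishes the proof.

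The earlier approaches to $\Tko_*(B\QL)$ known to us are computational. The proof in \cite{BYG2} defines eta invariants on both sides of Theorem \ref{old}, using the Atiyah--Patodi--Singer index theorem and Stolz's description of $ko$ by spin bordism \cite{St}. It evaluates these invariants on bundles and manifolds chosen to match a stable splitting of $B\QL$. It then shows that these elements generate, by means of a spectral sequence estimate and the order of $\Tko_{4k-1}(B\QL)$ found in \cite{BGS}, and compares the two answers. Bayen and Bruner \cite{BB} computed $ko_*(BQ_8)$ with the Adams spectral sequence. Bruner and Greenlees \cite{BG} pass from $ko^*(BG)$ to $ko_*(BG)$ by a local cohomology spectral sequence. Such computations give further information about the structure of the groups, but we use none of them.

The closest precedent for our argument is in complex $K$ theory. Hashimoto \cite[\S1]{Ha} interpreted $ku_{2n-1}(B\Z_{p^r})$ in terms of the $K$ theory of the lens space of dimension $2n+1$; see \cite{BBDG} for the complex connective $K$ theory of other groups with periodic cohomology. Theorem \ref{main} is the real counterpart of Hashimoto's identification. The device of replacing $BG$ by a manifold and dualizing is classical. So is the fact that $BSp$ represents $ko^4$, which we reprove in Lemma \ref{compare}. Our contribution is the observation that these ideas suffice to prove Theorem \ref{old}.

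\section{Fixed point free representations and spin structures}\label{Sect-Spin}

\begin{lemma}\label{spin}
If $k\ge1$ and $\tau:G\to U(2k+2)$ is fixed point free, then $M=M^{4k+3}(G,\tau)$ is spin.
\end{lemma}

\begin{pf}
Let $V^\sigma$ denote the flat complex bundle over $M$ associated to a representation $\sigma$ of $G$. The outward unit normal of the sphere is $G$ invariant, so $TM\oplus\R$ is the real bundle underlying $V^\tau$. Hence $M$ is orientable, and $w_2(M)$ is the mod $2$ reduction of $c_1(V^\tau)=c_1(V^{\det\tau})$. In particular, $M$ is spin whenever $\det\tau$ is the square of a $1$ dimensional representation. There are three cases; the main theorem of \cite{BYG2} requires only the first.
\begin{enumerate}
\item Let $G=\QL$. Every element is conjugate to its inverse, since $\II=\xi^{\ell/8}\in G$ and
$$\JJ\xi^a\JJ^{-1}=\xi^{-a},\qquad\II(\xi^a\JJ)\II^{-1}=-\xi^a\JJ=(\xi^a\JJ)^{-1}.$$
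Thus the eigenvalues of $\tau(g)$ other than $\pm1$ occur in pairs $\{\lambda,\lambda^{-1}\}$. If $g\ne1$, then $1$ does not occur. As $\dim\tau$ is even, $-1$ must have even multiplicity. Therefore $\det\tau=1$.
\item Let $G$ be cyclic of order $\ell=2^j\ge1$ with generator $g$, and put $\zeta:=e^{2\pi i/\ell}$. Each of the $2k+2$ eigenvalues of $\tau(g)$ has order $\ell$ and so is an odd power of $\zeta$. Hence $\det\tau(g)=\zeta^{2b}$ for some integer $b$, and $\det\tau$ is the square of the representation $g\mapsto\zeta^b$.
\item In general, let $H$ be a $2$-Sylow subgroup of $G$. The faithful representation $\tau$ sends any element of order $2$ to $-I$, so $H$ has at most one such element. A $2$-group with this property is cyclic or quaternion \cite[IV.4]{Br}. By (1) and (2), $w_2(M)$ pulls back to zero on $M^{4k+3}(H,\tau|_H)$. This cover of $M$ has odd degree, so the transfer shows that pullback is injective in mod $2$ cohomology.
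\end{enumerate}
In each case $w_2(M)=0$.
\end{pf}

\section{$K$ theory, orientations, and duality}\label{Sect-Dual}

Let $KO$ be the ring spectrum of periodic real $K$ theory. By definition, $ko$ is its connective cover. Thus $\pi_iko=0$ for $i<0$, and there is a map of ring spectra
$$p:ko\to KO$$
which is an isomorphism on $\pi_i$ for $i\ge0$. We use Bott periodicity \cite{Bo} in the following form; see also \cite[Chapter 11]{Sw}.

\begin{theorem}\label{bott}\ 
\begin{enumerate}
\item For $i\equiv0,1,\dots,7$ mod $8$, the group $\pi_iKO$ is $\Z,\Z_2,\Z_2,0,\Z,0,0,0$, respectively.
\item There is a natural isomorphism $KO^4(X)\cong KSp(X)$ for finite complexes $X$.
\end{enumerate}
\end{theorem}

Let $E$ be a commutative ring spectrum, and let $W$ be a real vector bundle of rank $r$ with Thom space $\Th(W)$. An {\it $E$ Thom class} for $W$ is an element of $\tilde E^r(\Th(W))$ whose restriction to each compactified fiber is a unit of $\tilde E^r(S^r)=\pi_0E$. The next result is due to Atiyah, Bott, and Shapiro \cite[\S12]{ABS}. (One may add a trivial bundle to make the rank divisible by $8$, since this only suspends the Thom space.)

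\begin{theorem}\label{abs}
A spin structure on a real vector bundle over a finite complex determines a $KO$ Thom class.
\end{theorem}

Poincar\'e duality for generalized homology goes back to Whitehead \cite{Wh}. For the following statement, see \cite[Part III, \S10]{Ad} or \cite[Chapter 14]{Sw}.

\begin{theorem}\label{pd}
Let $M$ be a closed smooth manifold of dimension $m$. An $E$ Thom class for $TM$ determines a class $[M]\in E_m(M)$ such that
$$\cap[M]:E^i(M)\to E_{m-i}(M)$$
is an isomorphism for every $i$.
\end{theorem}

\section{The groups $\TKSp(M)$}\label{Sect-KSp}

We need two situations in which the connective and the periodic theories agree.

\begin{lemma}\label{compare}
Let $X$ be a finite complex with a base point.
\begin{enumerate}
\item If all cells other than the base point have dimension at least $m$, then $p:\Tko{}^m(X)\to\TKO{}^m(X)$ is an isomorphism.
\item If $X$ is connected, then $p$ induces an isomorphism $ko^4(X)\to\TKSp(X)$.
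\end{enumerate}
\end{lemma}

\begin{pf}
Let $C$ be the cofiber of $p$. Then $\pi_iC=0$ for $i\ge0$ and $\pi_iC=\pi_iKO$ for $i<0$. By Theorem \ref{bott}, $\pi_iKO$ vanishes for $i=-1,-2,-3$. Hence
\begin{equation}\label{gap}
\tilde C^n(S^d)=\pi_{d-n}C=0\qquad\text{if }d\ge n-3.
\end{equation}
Suppose that all cells of $X$ other than the base point have dimension at least $n-3$. Induction on the number of cells, using (\ref{gap}), gives $\tilde C^{n-1}(X)=\tilde C^n(X)=0$. The middle map in the exact sequence
$$\tilde C^{n-1}(X)\to\Tko{}^n(X)\xrightarrow{\ p\ }\TKO{}^n(X)\to\tilde C^n(X)$$
is therefore an isomorphism. Taking $n=m$ proves (1).

If $X$ is connected, we collapse a maximal tree and so assume that the base point is the only $0$-cell. We may then take $n=4$. We have $ko^4(X)=\Tko{}^4(X)$ because $\pi_{-4}ko=0$, and $\TKO{}^4(X)\cong\TKSp(X)$ by Theorem \ref{bott}. This proves (2).
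\end{pf}

\begin{theorem}\label{dual}
A closed connected spin manifold $M$ of dimension $m\ge1$ has a fundamental class $[M]\in ko_m(M)$ for which both of the following maps are isomorphisms:
$$\TKSp(M)\xleftarrow{\ p\ }ko^4(M)\xrightarrow{\cap[M]}ko_{m-4}(M).$$
\end{theorem}

\begin{pf}
Triangulate $M$. Lemma \ref{compare} (2) deals with the first map. Apart from its base point, $\Th(TM)$ has one cell of dimension $m+d$ for each $d$-simplex of $M$. By Lemma \ref{compare} (1), the $KO$ Thom class of Theorem \ref{abs} has a unique lift to $\Tko{}^m(\Th(TM))$. This lift is a $ko$ Thom class, since $p$ commutes with restriction to the fibers and is a ring isomorphism on $\pi_0$. Now apply Theorem \ref{pd} with $E=ko$ and $i=4$.
\end{pf}

\section{The groups $\Tko_{4k-1}(BG)$}\label{Sect-ko}

\noindent{\bf Proof of Theorem \ref{main}:}
By Lemma \ref{spin}, $M$ is spin. Theorem \ref{dual} with $m=4k+3$ shows that the first two arrows are isomorphisms.

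The universal cover of $M$ is $S^{4k+3}$, so $\pi_1(M)=G$ and $\pi_i(M)=0$ for $1<i<4k+3$. By killing the remaining homotopy groups, we can build $BG$ from $M$ using only cells of dimension at least $4k+4$; the map $f$ is then the inclusion. Since $\Tko_i(S^d)=\pi_{i-d}ko=0$ for $i<d$, induction over the skeleta and passage to the direct limit give
$$ko_i(BG,M)=0\qquad\text{for }i\le4k+3.$$
Both ends of the exact sequence
$$ko_{4k}(BG,M)\to ko_{4k-1}(M)\xrightarrow{\ f_*\ }ko_{4k-1}(BG)\to ko_{4k-1}(BG,M)$$
therefore vanish, and $f_*$ is an isomorphism. Finally, $\pi_{4k-1}ko=0$ by Theorem \ref{bott}, so $ko_{4k-1}(BG)=\Tko_{4k-1}(BG)$. This proves Theorem \ref{main}, and with it Theorem \ref{old}.\hfill$\square$

\begin{remark}\rm
As in \cite{BYG2}, one can now insert the known $K$ theory of space forms \cite{Gi,GK} to obtain an answer in terms of representations. Regard the groups $RO(\QL)$ and $RSp(\QL)$ of real and quaternion virtual representations as subgroups of the complex representation ring. Let $RSp_0(\QL)$ consist of the elements of $RSp(\QL)$ of dimension $0$. Let $\gamma$ be the inclusion $\QL\subset Sp(1)=SU(2)$ and put $\Delta:=2-\gamma$. The choice $\tau=(k+1)\gamma$ yields
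$$\Tko_{4k-1}(B\QL)\cong\left\{\begin{array}{ll}
RSp_0(\QL)/\Delta^{k+1}RSp(\QL)&\text{if }k\text{ is odd},\\
RSp_0(\QL)/\Delta^{k+1}RO(\QL)&\text{if }k\text{ is even}.
\end{array}\right.$$
\end{remark}

\begin{remark}\rm
The appearance of $KSp$ and the shift of dimension by $4$ both come from the three consecutive zeros $\pi_{-1}KO=\pi_{-2}KO=\pi_{-3}KO=0$. Complex $K$ theory has the single zero $\pi_{-1}KU=0$, and the proof of Lemma \ref{compare} gives $ku^2(X)\cong\TKU(X)$ for a connected finite complex $X$. With the stable complex structure $TM\oplus\R=V^\tau$ in place of the spin structure, the same three steps give
$$\TKU(M^{2n+1}(G,\tau))\cong ku_{2n-1}(BG)$$
for $n\ge1$ and any fixed point free $\tau:G\to U(n+1)$. For $G=\Z_{p^r}$, these are the groups identified in \cite{Ha}.
\end{remark}

\end{document}
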